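\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\newcommand{\str}[1]{\mathbb{#1}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\forbh}{\mathrm{Forb}_h}

\title{\bf Non-homogenizability \\ by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A class of finite structures is homogenizable if finitely many
additional relations turn it into an amalgamation class. Atserias and
Toru\'nczyk proved that the confusing diagrams of such a class have
bounded order. We prove their theorem in two short paragraphs, using
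only the definitions and the pigeonhole principle. The same argument
gives a short proof of their application to locally consistent systems
of linear equations over a finite Abelian group. This proof repairs a
step in the original one, and it covers every level of consistency
from $(2,3)$ upwards.
\end{abstract}

\section{Introduction}

A countable structure is homogeneous when each of its finite partial
automorphisms is the restriction of a total one. By Fra\"{\i}ss\'e's
theorem, such structures correspond to amalgamation classes of finite
structures; see \cite{Macpherson} for a survey. Many classes that lack
amalgamation acquire it once their members are equipped with finitely
many new relations. These are the \emph{homogenizable} classes.

Sufficient conditions for homogenizability were found by Covington
\cite{Covington} and by Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN},
and Rydval \cite{Rydval} showed that the property is undecidable for
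classes given by SNP sentences. A necessary condition is the main
theorem of Atserias and Toru\'nczyk \cite[Theorem~3.1]{AT}. It concerns
pairs of structures $\str L$ and $\str R$ that cannot be amalgamated
over a common part $\str A$, although the class contains every
structure obtained by coloring the canonical copies of $\str A$ in a
blow-up of $\str A$ with two colors, and attaching $\str L$ or $\str R$
to each copy according to its color. The theorem says that, in a
homogenizable class, this happens only for $\str A$ of bounded size.

The only earlier proof that we know is the one in \cite{AT}. It looks
for a single coloring that defeats every expansion, in the sense that
two differently colored copies of $\str A$ are always expanded alike.
To find it, the authors pass to partial embeddings colored by atomic
types, compare two equivalence relations on embeddings, and estimate
the entropy of a random coloring. In Section~\ref{sec:necessary} we
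compare \emph{two colorings} instead. There are more colorings than
expansions of the blow-up, so two of them lead to the same expansion.
Amalgamating the two resulting structures over the whole blow-up
attaches both $\str L$ and $\str R$ to one copy of $\str A$, which is
impossible. None of the intermediate steps above is needed.

The idea of playing the number of copies of $\str A$ against the number
of short tuples comes from \cite{AT}. The bound on the number of
expansions is the standard bound on the growth of a homogeneous
structure, recalled for instance in \cite[Section~1.2]{BG}, and a
similar count shows that theories with quantifier elimination in arity
$r$ are $r$-dependent \cite{CPT}. Our way of using it is the fooling
set method of communication complexity \cite{KN}. Classifying
structures by what can be glued to them, in the manner of Myhill and
Nerode, is also familiar in this area \cite{BHM,HN}. Our contribution is
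the observation that the colorings themselves form a fooling set.

Section~\ref{sec:consistent} is not needed for the main theorem. There
we treat its principal application in \cite{AT}, that the locally
consistent systems of linear equations do not form a homogenizable
class. The original proof is a long case analysis of a pebble game, and
one of its lemmas fails as stated. Our counting lemma is not tied to
confusing diagrams, which lets us choose systems whose consistency is
easy to verify.

\section{Preliminaries}

\paragraph{Structures and expansions.}
Signatures are finite and relational, structures are finite, and
classes are closed under isomorphism. The domain of $\str A$ is written
$A$. A homomorphism is a map that preserves all relations, and an
embedding is an isomorphism onto an induced substructure. If $\str J$ is
an induced substructure of $\str B$, we call $\str B$ an
\emph{extension} of $\str J$. For $\Sigma\subseteq\Sigma^+$, deleting
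the relations outside $\Sigma$ from a $\Sigma^+$-structure gives its
$\Sigma$-\emph{reduct}, of which it is an \emph{expansion}.

\paragraph{Amalgamation.}
An \emph{amalgam} of two embeddings $L:\str A\to\str L$ and
$R:\str A\to\str R$ is a structure $\str U$ that admits embeddings
$g:\str L\to\str U$ and $h:\str R\to\str U$ with $g\circ L=h\circ R$.
One amalgam is obtained by \emph{gluing}: take the disjoint union of
$\str L$ and $\str R$ and identify $L(a)$ with $R(a)$ for each $a\in A$.
Two extensions of $\str J$ are \emph{compatible} in a class $\Cc$ if
they embed into a common member of $\Cc$ by maps that agree on $J$.

\paragraph{Homogenizable classes.}
An \emph{amalgamation class} is closed under induced substructures and
contains an amalgam of any two embeddings $\str A\to\str L$ and
$\str A\to\str R$ between its members. A class $\Cc$ of
$\Sigma$-structures is \emph{homogenizable} if it consists of the
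$\Sigma$-reducts of the members of an amalgamation class $\Cc^+$ over
some $\Sigma^+\supseteq\Sigma$. We call it
\emph{$(r,t)$-homogenizable} if $\Sigma^+\setminus\Sigma$ can be chosen
to have at most $t$ symbols, each of arity at most $r$. Every
homogenizable class is $(r,t)$-homogenizable for some positive integers
$r$ and $t$.

\section{The necessary condition}\label{sec:necessary}

We begin with the definitions from \cite{AT}. Let $L:\str A\to\str L$
and $R:\str A\to\str R$ be embeddings between members of $\Cc$. We call
this pair a \emph{diagram} of \emph{order} $|A|$.

For $m\ge1$, the blow-up $\str J=\str A\otimes m$ has domain
$A\times[m]$, and a tuple belongs to a relation of $\str J$ exactly when
its projection to $A$ belongs to that relation in $\str A$. Each
$f:A\to[m]$ gives an embedding $a\mapsto(a,f(a))$ of $\str A$ into
$\str J$. These $m^{|A|}$ embeddings form the set $\Ee_{\str A,m}$.
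Given a coloring $C:\Ee_{\str A,m}\to\{L,R\}$, build $\str J^C$ from
$\str J$ by gluing, along each $\pi\in\Ee_{\str A,m}$, a new copy of
$\str L$ if $C(\pi)=L$, and a new copy of $\str R$ if $C(\pi)=R$. Thus
$\str J^C$ is an extension of $\str J$, and if $C(\pi)=L$ there is an
embedding $e:\str L\to\str J^C$ with $e\circ L=\pi$; likewise for $R$.

The diagram is \emph{confusing} for $\Cc$ if
\begin{enumerate}\itemsep=0pt
\item no amalgam of $L$ and $R$ lies in $\Cc$, and
\item $(\str A\otimes m)^C$ lies in $\Cc$ for all $m$ and all colorings
  $C:\Ee_{\str A,m}\to\{L,R\}$.
\end{enumerate}

\begin{theorem}[Atserias and Toru\'nczyk]\label{thm:main}
The confusing diagrams for a homogenizable class have bounded order.
More precisely, if $\Cc$ is $(r,t)$-homogenizable, then they all have
order at most $r$.
\end{theorem}

To show how the theorem is used, we recall the example of treewidth two
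from \cite[Section~5.2]{AT}.

\begin{example}
Take a rooted tree in which every inner node has a left and a right
child, with one binary relation for each kind of child. Make the root
red, and join all leaves to a new blue vertex by a third binary
relation. Let $\Gg$ consist of the structures of this form, and let
$\forbh(\Gg)$ consist of the structures that receive no homomorphism
from a member of $\Gg$.

Given $\str G\in\Gg$ with $n\ge2$ leaves, let $\str A$ be induced by the
leaves, $\str L$ by the tree, and $\str R$ by the leaves and the blue
vertex. Each of these lacks a color and so lies in $\forbh(\Gg)$, while
$\str G$ maps to every amalgam of the two inclusions. Suppose that some
$\str G'\in\Gg$ maps to $\str J^C$. Its root goes to the root of the
tree glued along some $\pi$ with $C(\pi)=L$. Left and right children are
preserved, and so are leaves, since no other tree nodes have blue
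neighbors. Hence the leaves of $\str G'$ are mapped onto $\pi(A)$, and
this set has a common blue neighbor. That forces $C(\pi)=R$, a
contradiction. So the diagram is confusing, and as $n$ is arbitrary,
$\forbh(\Gg)$ is not homogenizable. \qed
\end{example}

The theorem is a consequence of the following count.

\begin{lemma}\label{lem:count}
Let $\Cc$ be $(r,t)$-homogenizable and let $\str J$ have $N\ge1$
elements. Let $(\str B_i)_{i\in I}$ be extensions of $\str J$ in $\Cc$
such that $\str B_i$ and $\str B_j$ are incompatible in $\Cc$ whenever
$i\ne j$. Then $|I|\le 2^{tN^r}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a confusing diagram of order $n\ge1$, and let
$\str J=\str A\otimes m$. Each of the $2^{m^n}$ colorings $C$ gives an
extension $\str J^C$ of $\str J$ in $\Cc$. Let $C$ and $D$ be distinct
colorings, say with $C(\pi)=L$ and $D(\pi)=R$, and take embeddings
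$e:\str L\to\str J^C$ and $e':\str R\to\str J^D$ with
$e\circ L=\pi=e'\circ R$. If embeddings $g:\str J^C\to\str U$ and
$h:\str J^D\to\str U$ agree on $J$, then
\[
 (g\circ e)\circ L=g\circ\pi=h\circ\pi=(h\circ e')\circ R,
\]
so $\str U$ is an amalgam of $L$ and $R$ and is not in $\Cc$. Thus
$\str J^C$ and $\str J^D$ are incompatible, and Lemma~\ref{lem:count}
gives
\begin{equation}\label{eq:main}
 m^n\le t\,(nm)^r.
\end{equation}
This holds for every $m$, so $n\le r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $\Cc^+$ witness that $\Cc$ is $(r,t)$-homogenizable. Expand each
$\str B_i$ to some $\str B_i^+\in\Cc^+$, and let $\str J_i^+\in\Cc^+$ be
the substructure of $\str B_i^+$ induced by $J$. If
$\str J_i^+=\str J_j^+$, then $\Cc^+$ contains an amalgam of the
inclusions of this structure into $\str B_i^+$ and $\str B_j^+$. Its
reduct shows that $\str B_i$ and $\str B_j$ are compatible in $\Cc$, so
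$i=j$. Hence $|I|$ is at most the number of $\Sigma^+$-expansions of
$\str J$. There are at most $t$ new relations, with at most $2^{N^r}$
choices for each.
\end{proof}

This completes the proof of the main theorem.

\begin{remark}
Inequality~\eqref{eq:main} bounds $n$ already when $m=2$. So the orders
remain bounded, now in terms of $r$ and $t$, if condition~2 in the
definition of a confusing diagram is required for $m=2$ only.
\end{remark}

\section{Classes of consistent systems}\label{sec:consistent}

We now apply Lemma~\ref{lem:count} to linear equations. Throughout this
section, $G$ is a finite Abelian group with at least two elements, and
$k$ and $l$ are integers with $2\le k\le l$ and $l\ge3$.

\subsection{Local consistency}

The template $\str T_G$ of \cite{AT} has two kinds of elements: the
members of $G$, marked \emph{value}, and the triples in $G^3$ with sum
zero, marked \emph{triple}. For $i=1,2,3$, a binary relation $P_i$ links
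each triple to its $i$-th coordinate. For each $a\in G$, a unary
relation $Q_a$ holds of $a$ alone.

Systems of equations are encoded in the same signature. A variable is an
element marked \emph{value}. An equation $u_1+u_2+u_3=0$ is an element
marked \emph{triple} and linked by each $P_i$ to the variable $u_i$. An
equation $u=a$ is expressed by putting $u$ in $Q_a$.

A structure $\str U$ is \emph{$(k,l)$-consistent}, or just
\emph{consistent}, if there is a non-empty family $\Ff$ of partial
homomorphisms from $\str U$ to $\str T_G$, with domains of size at most
$l$, such that $\Ff$ is closed under restrictions, and every member with
domain of size at most $k$ extends within $\Ff$ to any larger domain of
size at most $l$.

Given such a family and variables $u$ and $v$, write $\delta(u,v)=a$ if
$f(u)-f(v)=a$ for all $f\in\Ff$ defined on both. Some such $f$ exists,
so $\delta$ is a partial function. Clearly $\delta(u,u)=0$, and
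$\delta(u,v)=a-b$ if $u$ is in $Q_a$ and $v$ is in $Q_b$.

\begin{lemma}\label{lem:subtract}
Let $u_1+u_2+u_3=0$ and $v_1+v_2+v_3=0$ be equations of $\str U$. If two
of the differences $\delta(u_i,v_i)$ are defined, then so is the third,
and their sum is zero.
\end{lemma}

\begin{proof}
Let $e$ and $e'$ be the elements encoding the equations. Allow formal
symbols $e_i$ and $e_i'$ as arguments of $\delta$, reading $f(e_i)$ and
$f(e'_i)$ as the $i$-th coordinates of $f(e)$ and $f(e')$. Then
$\delta(u,w)=\delta(u,v)+\delta(v,w)$ whenever the right side is
defined: a member of $\Ff$ can be restricted to the at most two elements
underlying $u$ and $w$, and then extended to the one underlying $v$.
Since $\delta(u_i,e_i)=\delta(v_i,e_i')=0$, we may replace each
$\delta(u_i,v_i)$ in the statement by $\delta(e_i,e_i')$. The statement
then holds because the coordinates of $f(e)$, and those of $f(e')$, sum
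to zero.
\end{proof}

\subsection{Systems of linear equations}

For $(k,l)=(2,3)$, the next result is the statement of Theorems~4.1
and~4.5 of~\cite{AT}.

\begin{theorem}\label{thm:linear}
The class of structures that are $(k,l)$-consistent with respect to
$\str T_G$ is not homogenizable.
\end{theorem}

We build the systems from the polynomial designs of Nisan and Wigderson
\cite{NW}. Their consistency follows by the usual boundary expansion
argument from proof complexity \cite{BW}; see \cite{Atserias} for its use
with pebble games.

\begin{proof}
Suppose that the class is $(r,t)$-homogenizable. Put $d=2r$, $K=3l$ and
$s=3K+dK^2$, and choose a prime $p>\max(t,|G|s)$. Let $W$ be the set of
the $p^{d+1}$ polynomials of degree at most $d$ over the field
$\{0,\dots,p-1\}$. Two distinct members of $W$ agree in at most $d$
points.

Take variables $x_{i,j}$ for $0\le i,j<p$, and $y_{w,i}$ for $w\in W$
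and $0\le i\le p$. For $C:W\to G$, let $\str B_C$ encode the system that
has, for each $w\in W$, the following \emph{chain} of $p+2$ equations:
\[
 y_{w,0}=0,\qquad
 y_{w,i}+x_{i,w(i)}+y_{w,i+1}=0\quad(0\le i<p),\qquad
 y_{w,p}=C(w).
\]
All the $\str B_C$ extend the same structure $\str J$ on the $N=p^2$
variables $x_{i,j}$. By Lemmas~\ref{lem:incompatible}
and~\ref{lem:consistent} below, they are pairwise incompatible members
of the class. Their number is
$|G|^{p^{d+1}}\ge2^{pN^r}>2^{tN^r}$, contrary to Lemma~\ref{lem:count}.
\end{proof}

\begin{lemma}\label{lem:incompatible}
If $C\ne D$, then $\str B_C$ and $\str B_D$ are incompatible in the
class of consistent structures.
\end{lemma}

\begin{proof}
Suppose that both embed into a consistent structure by maps that agree
on $J$. Fix $w\in W$, and let $y_i$ and $y_i'$ be the two images of
$y_{w,i}$. We have $\delta(y_0,y_0')=0$. The two chains have the same
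$x$-variables, so Lemma~\ref{lem:subtract} gives $\delta(y_i,y_i')=0$
for all $i$ by induction. For $i=p$ this says that $C(w)=D(w)$. As $w$
was arbitrary, $C=D$.
\end{proof}

\begin{lemma}\label{lem:consistent}
Every $\str B_C$ is consistent.
\end{lemma}

\begin{proof}
An \emph{assignment} is a partial map from the variables to $G$. A set
$S$ of equations of the system \emph{refutes} an assignment $\alpha$ if
no total assignment extending $\alpha$ satisfies $S$.

\begin{claim}\label{claim:small}
If $\alpha$ assigns $h$ variables, $S$ is an inclusion-minimal set
refuting $\alpha$, and $|S|\le p$, then $|S|\le3h+dh^2$.
\end{claim}

\begin{proof}
Call a variable \emph{lone} if it occurs in exactly one equation of $S$.
Every lone variable is assigned by $\alpha$. Otherwise we could satisfy
the other equations, by minimality, and then adjust the lone variable to
satisfy the remaining one. So there are at most $h$ lone variables.

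As $|S|\le p$, no chain is contained in $S$. A chain that meets $S$
therefore has two consecutive equations of which just one is in $S$, and
their common $y$-variable is lone. Hence $S$ meets at most $h$ chains,
and it has at most $2h$ one-term equations. At most $h$ of its three-term
equations have a lone $x$-variable. Each of the others shares its
$x$-variable with another chain that meets $S$. Two chains share at most
$d$ variables, so there are at most $dh^2$ such equations.
\end{proof}

Call $\alpha$ \emph{safe} if no set of at most $s$ equations refutes it.
Restrictions of safe assignments are safe. The empty assignment is safe,
by Claim~\ref{claim:small} with $h=0$, since the empty set refutes
nothing. Moreover, a safe $\alpha$ on at most $K$ variables extends
safely to any further variable $z$. If it did not, then for each
$a\in G$ some set of at most $s$ equations would refute
$\alpha\cup\{z\mapsto a\}$. The union of these sets would refute
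$\alpha$ and have size at most $|G|s\le p$. By Claim~\ref{claim:small},
a subset of size at most $s$ would then refute $\alpha$, a
contradiction.

For a set $X$ of at most $l$ elements of $\str B_C$, let $V(X)$ consist
of the variables that belong to $X$ or occur in a three-term equation in
$X$. Then $|V(X)|\le K$. A safe assignment $\alpha$ with domain $V(X)$
satisfies every equation whose variables all lie in $V(X)$. It therefore
defines a partial homomorphism on $X$, which sends a variable $u$ to
$\alpha(u)$ and an equation $u_1+u_2+u_3=0$ to
$(\alpha(u_1),\alpha(u_2),\alpha(u_3))$. By the previous paragraph, these
maps form a non-empty family that is closed under restrictions, and in
which each member extends to any larger domain of size at most~$l$.
\end{proof}

\begin{remark}
We explain why we did not keep the diagram of \cite[Section~4.2]{AT}.
There $G=\mathbb Z_2$, the structure $\str A$ consists of the leaves of
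a binary tree in which each inner node is the sum of its children, and
$\str L$ and $\str R$ set the root to $0$ and $1$. Lemma~4.4 of \cite{AT}
asserts that every $(\str A\otimes m)^C$ is $(2,3)$-consistent. This
fails for $m\ge2$.

To see it, regard $C$ as $\mathbb Z_2$-valued and assume that
$(\str A\otimes m)^C$ is consistent. Let $\pi,\sigma\in\Ee_{\str A,m}$
differ at a single leaf $a$, and compare corresponding nodes of their
trees. Off the path from the root to $a$, Lemma~\ref{lem:subtract}
applied upwards gives $\delta=0$. At the roots,
$\delta=C(\pi)+C(\sigma)$. Applying the lemma down the path, we get
$\delta(\pi(a),\sigma(a))=C(\pi)+C(\sigma)$. Now alter $\pi$ and $\sigma$
in the same way at a second leaf, obtaining $\pi'$ and $\sigma'$. Their
values at $a$ are unchanged, so $C(\pi)+C(\sigma)=C(\pi')+C(\sigma')$.
This is false for the coloring that takes the value $1$ only at $\pi$.
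The polynomials avoid the problem because their chains overlap very
little.
\end{remark}

\section{Conclusion}

In a homogenizable class, a structure with $N$ elements has at most
$2^{\mathrm{poly}(N)}$ pairwise incompatible extensions. The necessary
condition of Atserias and Toru\'nczyk is this bound applied to blow-ups,
and their result on linear equations follows by applying it to a
different family. We have not addressed the problem, raised in
\cite{AT}, of finding conditions for homogenizability that are both
necessary and sufficient. It would be interesting to know for which
classes of the form $\forbh(\Ff)$ the bound of Lemma~\ref{lem:count} is
also sufficient.

\end{document}
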